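\documentclass{amsart}
\usepackage{amssymb,amsmath,array}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Parabolic induction for tight modules]{A short proof of parabolic induction for tight modules over twisted affine Lie superalgebras}
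\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B10, 17B65, 17B67.}
\thanks{Key Words: Twisted affine Lie superalgebras; Finite weight modules; Parabolic induction.}

\begin{abstract}
Yousofzadeh proved that a tight irreducible weight module with bounded multiplicities over a twisted affine Lie superalgebra is parabolically induced if each affine component of the even part has both injective and locally nilpotent real roots. We give a short, elementary proof, which needs only that the weight spaces be finite-dimensional.
\end{abstract}

\maketitle

\section{Introduction}
Let $\LL$ be a complex Lie superalgebra with a root space decomposition relative to a Cartan subalgebra $\hh$, and let $R$ be its root system. The sign of a linear functional $\zeta$ on $\spn_{\mathbb R}R$ gives a \emph{triangular decomposition} $R=R^+\cup R^\circ\cup R^-$, which is nontrivial if $R\ne R^\circ$. Correspondingly, $\LL=\LL^+\oplus\LL^\circ\oplus\LL^-$. An irreducible weight module $N$ over $\LL^\circ$ extends to $\mathfrak p:=\LL^\circ\oplus\LL^+$ with $\LL^+N=0$, and one sets
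\[\widetilde N:=U(\LL)\otimes_{U(\mathfrak p)}N,\qquad \Ind_\LL(N):=\widetilde N/Z,\]
where $Z$ is the largest submodule with $Z\cap N=0$. Modules obtained in this way from nontrivial decompositions are called \emph{parabolically induced}. Detecting them is the first step in classifying the irreducible \emph{finite weight modules}, that is, the irreducible weight modules with finite-dimensional weight spaces.

This step was carried out by Fernando \cite{F} for reductive Lie algebras and by Dimitrov, Mathieu and Penkov \cite{DMP} for finite-dimensional Lie superalgebras. For affine Lie algebras see \cite{C,DG}, and for untwisted affine and map superalgebras see \cite{EF,CFR}.

For twisted affine Lie superalgebras the problem was taken up by Yousofzadeh \cite{Y1}. A real root vector acts on an irreducible module either injectively or locally nilpotently. The module is \emph{tight} if, for some real root $\al$, the behaviour is the same for all roots in $\al+\Z\de$, where $\de$ is the basic imaginary root. Modules that are not tight are treated in \cite{Y1}. The main result of \cite{Y2}, Theorem~4.6 there, says that a tight module with bounded multiplicities is parabolically induced if both behaviours occur in each affine component of $\LL_0$. Other classes of tight modules were studied later in \cite{Y3,DKY,KRY,Y4}. In the summary of the subject given in \cite[\S1]{Y4}, bounded multiplicities are still assumed whenever some class $\al+\Z\de$ is entirely injective.

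The difficulty lies with the nonsingular roots $\eta$. The root vectors of the roots in $\eta+\Z\de$ anticommute, but there are infinitely many of them, so a priori arbitrarily long products of them may act nontrivially on a given vector. In \cite[Thm.~3.4, Pro.~3.5, Cor.~3.6]{Y2} this is excluded by showing that the resulting weights would force unbounded multiplicities.

We use the product itself, and not only its weight. If $x_1\cdots x_nv\neq0$, where the $x_i$ anticommute, and if $y_1,\dots,y_n$ are injective operators commuting with all the $x_i$, then $y_1x_1v,\dots,y_nx_nv$ are linearly independent. We take for the $y_i$ real root vectors that cancel the $\de$-degrees of the $x_i$ up to a remainder modulo $4$. The $n$ vectors then lie in four fixed weight spaces, so $n$ is bounded (Proposition~\ref{nil}). After this, any functional that vanishes on $\de$, is nonpositive on the injective roots and is not zero will serve. Thus we need neither the description of $\de$-strings in \cite[Thm.~4.8]{Y1} nor the parabolic subsets of \cite[Pro.~4.5]{Y2}.

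The remaining ingredients are known, and we include their proofs. Lemma~\ref{sl2} and the use of the cone of injective roots go back to \cite{F,DMP}. Translations by products of two reflections are familiar from \cite{C}, and Lemma~\ref{tight} plays the role that \cite[Pro.~2.22]{DG} has in \cite{Y2}. Correcting $\de$-degrees of weights by injective roots, and splitting a nonsingular root along two orthogonal real roots, are taken from \cite[Rem.~2.1, Pro.~3.3, Pro.~3.5]{Y2}. The last step is Engel's argument.

Our main result, Theorem~\ref{main}, contains \cite[Thm.~4.6]{Y2}. It has no boundedness hypothesis, and it requires only one locally nilpotent real root instead of one in each component.

\section{Preliminaries}
Throughout, $\LL=\LL_0\oplus\LL_1$ is a twisted affine Lie superalgebra with $\LL_1\ne0$, of one of the types in Table~\ref{roots}. Here $k\geq0$ and $\ell\geq1$; in type $A(2k-1,2\ell-1)^{(2)}$ we have $k\ge1$ and $(k,\ell)\neq(1,1)$. We recall the structure of $\LL$ from \cite{V}; see also \cite[Appendix]{Y1} and \cite[\S2]{Y2}.

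The algebra $\LL$ has a nondegenerate invariant supersymmetric even form, which induces a form $(\cdot,\cdot)$ on $\hh^*$. There are linearly independent, pairwise orthogonal elements $\de,\ep_1,\dots,\ep_k,\de_1,\dots,\de_\ell$ of $\hh^*$ with $(\de,\de)=0$ and $(\ep_i,\ep_i)=-(\de_p,\de_p)\neq0$. The imaginary roots form the set $\Z\de$. Every other root has a one-dimensional root space and is of the form $\al=\dot\al+m\de$, with $\dot\al$ and $m$ as in Table~\ref{roots}.

\begin{table}[ht]
\caption{The integers $m$ for which $\dot\al+m\de$ is a root ($i\ne j$, $p\ne q$).}\label{roots}
{\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\dot\al$&parity&$A(2k,2\ell-1)^{(2)}$&$A(2k-1,2\ell-1)^{(2)}$&$A(2k,2\ell)^{(4)}$&$D(k+1,\ell)^{(2)}$\\
\hline
$\pm\ep_i$&even&$\Z$&$\emptyset$&$2\Z$&$\Z$\\
$\pm\ep_i$&odd&$\emptyset$&$\emptyset$&$2\Z+1$&$\emptyset$\\
$\pm\ep_i\pm\ep_j$&even&$\Z$&$\Z$&$2\Z$&$2\Z$\\
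$\pm2\ep_i$&even&$2\Z+1$&$2\Z+1$&$4\Z+2$&$\emptyset$\\
\hline
$\pm\de_p$&even&$\emptyset$&$\emptyset$&$2\Z+1$&$\emptyset$\\
$\pm\de_p$&odd&$\Z$&$\emptyset$&$2\Z$&$\Z$\\
$\pm\de_p\pm\de_q$&even&$\Z$&$\Z$&$2\Z$&$2\Z$\\
$\pm2\de_p$&even&$2\Z$&$2\Z$&$4\Z$&$2\Z$\\
\hline
$\pm\ep_i\pm\de_p$&odd&$\Z$&$\Z$&$2\Z$&$2\Z$\\
\hline
\end{tabular}}
\end{table}

The roots in the last row are \emph{nonsingular} and form the set $R_{ns}^\times$. Those in the other rows are \emph{real} and form the set $R_{re}^\times$. We write $\equiv$ for congruence modulo $\Z\de$, and set
\[\LL[\ga]:=\bigoplus_{m\in\Z}\LL^{\ga+m\de}\qquad(\ga\in R).\]
We use the following facts.

\begin{itemize}
\item[\bf(R1)] $R$ is finite modulo $\Z\de$. In particular, $\ad x$ is nilpotent for every real root vector $x$. If $\al$ is a real root, then $\al+4\Z\de$ consists of real roots of the same parity.

\item[\bf(R2)] For an even real root $\al$ there is an $\mathfrak{sl}_2$-triple $(e,h_\al,f)$ with $e\in\LL^\al$, $f\in\LL^{-\al}$ and $\mu(h_\al)=2(\mu,\al)/(\al,\al)$ for $\mu\in\hh^*$. We put $\sigma_\al(\mu):=\mu-\mu(h_\al)\al$. If $\al$ is an odd real root and $0\neq x\in\LL^\al$, then $2\al$ is an even real root and $[x,x]$ spans $\LL^{2\al}$. Indeed, for $0\ne y\in\LL^{-\al}$ we have $[y,[x,x]]=2(x,y)(\al,\al)x\neq0$.

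\item[\bf(R3)] Let $\Delta_1$ and $\Delta_2$ be the sets of even real roots with $\dot\al$ in the span of the $\de_p$ and of the $\ep_i$, respectively. These are the nonzero real roots of the affine components of $\LL_0$, and $\Delta_2=\emptyset$ if $k=0$. Modulo $\Z\de$, a nonempty $\Delta_i$ is an irreducible root system of type $B$, $C$ or $BC$. So any two of its roots are joined by a chain in $\Delta_i$ whose consecutive terms are not orthogonal.

\item[\bf(R4)] For $\eta\in R^\times_{ns}$ there are even real roots $\al,\be$ and $s\in\{1,2\}$ such that
\[(\al,\be)=0,\qquad 2\eta\equiv s\al+\be,\qquad [\LL[\eta],\,\LL[\eta]+\LL[\al]+\LL[\be]]=0.\]
To see this, write $\eta\equiv a+b$ with $a=\pm\ep_i$ and $b=\pm\de_p$. Take $\be\equiv2b$. Take $\al\equiv a$ in type $D(k+1,\ell)^{(2)}$, and $\al\equiv 2a$ in the other types. By Table~\ref{roots}, none of $2\eta$, $\eta+\al$, $\eta+\be$ is congruent to a root.
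\end{itemize}

\section{Finite weight modules having an injective progression}
From now on, $M$ is an irreducible finite weight $\LL$-module. We write $\supp(M)$ for its set of weights and put
\[S:=\supp(M)+\Z\de.\]
Let $R^{in}$ and $R^{ln}$ be the sets of real roots whose nonzero root vectors act on $M$ injectively and locally nilpotently, respectively.

If $x$ is an even real root vector, then by (R1) the vectors killed by some power of $x$ form a submodule, which is $0$ or $M$. If $\al$ is an odd real root and $x\in\LL^\al$, then $x^2=\frac12[x,x]$. Hence, by (R2),
\begin{equation}\label{dich}
R_{re}^\times=R^{in}\sqcup R^{ln},\quad\text{and an odd real root $\al$ lies in the same part as $2\al$.}
\end{equation}
It is clear that
\begin{equation}\label{shift}
\supp(M)+R^{in}\sub\supp(M).
\end{equation}

\begin{lem}\label{sl2}
Let $\al\in R^{ln}$ be even, with $\mathfrak{sl}_2$-triple $(e,h,f)$ as in {\rm(R2)}.
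\begin{itemize}
\item[(i)] If $\Rea\mu(h)>0$, then $f$ is injective on $M^\mu$.
\item[(ii)] For every $\lam\in\hh^*$ we have $\lam+n\al\notin\supp(M)$ for all large $n$.
\item[(iii)] If also $-\al\in R^{ln}$, then $\sigma_\al(R^{in})=R^{in}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) If $0\ne v\in M^\mu$ and $fv=0$, then $fe^nv=-n(\mu(h)+n-1)e^{n-1}v$ for $n\geq1$. By induction $e^nv\neq0$ for all $n$, contrary to $\al\in R^{ln}$.

(ii) Adding a multiple of $\al$ to $\lam$, we may assume that $\Rea\lam(h)>0$. Suppose that the claim fails. As $e$ is locally nilpotent, for infinitely many $n\geq0$ there is $0\neq v_n\in M^{\lam+n\al}$ with $ev_n=0$. By (i), $f^nv_n$ is a nonzero vector of $M^\lam$. The Casimir element $(h+1)^2+4fe$ acts on it by $(\lam(h)+2n+1)^2$. These scalars are distinct, which contradicts $\dim M^\lam<\infty$.

(iii) The operator $\theta:=\exp(e)\exp(-f)\exp(e)$ on $M$ is well defined and invertible. For $x\in\LL$, the operator $\theta x\theta^{-1}$ is the action of $\exp(\ad e)\exp(-\ad f)\exp(\ad e)x$, and this automorphism of $\LL$ maps $\LL^\be$ onto $\LL^{\sigma_\al(\be)}$ (cf.\ \cite[\S3.8]{K}). Conjugation preserves injectivity.
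\end{proof}

\begin{deft}
We say that $M$ has an \emph{injective progression} if $\be_0+r\Z\de\sub R^{in}$ for some real root $\be_0$ and some positive integer $r$.
\end{deft}

\begin{lem}\label{string}
Suppose that $M$ has an injective progression.
\begin{itemize}
\item[(i)] If $\ga\in R^{ln}$ and $\lam\in\hh^*$, then $\lam+n\ga\notin S$ for all large $n$.
\item[(ii)] If $\tau\in R^{in}$, then $(\tau+\Z\de)\cap R\sub R^{in}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) We may assume that $\ga$ is even: for odd $\ga$, apply the even case to $2\ga$, with $\lam$ and with $\lam+\ga$. Suppose that $\lam+n\ga+t\de\in\supp(M)$, and write $t=rq+j$ with $0\leq j<r$. Adding $\be_0-rq\de\in R^{in}$, we get
\[(\lam+\be_0+j\de)+n\ga\in\supp(M).\]
For each of the $r$ values of $j$, Lemma~\ref{sl2}(ii) bounds $n$ from above.

(ii) Let $\ga\equiv\tau$ be a root and let $\lam\in\supp(M)$. By \eqref{shift}, $\lam+n\ga\in S$ for all $n\geq0$. So $\ga\notin R^{ln}$ by (i).
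\end{proof}

In the next statement, $\LL[\ga]^nv$ is the span of the vectors $x_1\cdots x_nv$ with all $x_i\in\LL[\ga]$.

\begin{Pro}\label{nil}
Suppose that $M$ has an injective progression, and let $\ga\in R^{ln}\cup R_{ns}^\times$. Then for each $v\in M$ there is $n$ with $\LL[\ga]^nv=0$.
\end{Pro}
\begin{proof}
We may assume that $v\in M^\lam$. If $\LL[\ga]^nv\neq0$, then $\lam+n\ga\in S$. So for $\ga\in R^{ln}$ the claim follows from Lemma~\ref{string}(i). Now let $\ga=\eta$ be nonsingular, and take $\al,\be,s$ as in (R4).

\smallskip\noindent{\bf Case 1.} \emph{Both $\al$ and $\be$ lie in $R^{ln}$.}
Fix $n_0\ge0$ with $\Rea\lam(h_\be)+2n_0>0$. Suppose that $n\geq n_0$ and $\LL[\eta]^{2n}v\neq0$. Then $\lam+ns\al+n\be\in S$. Since $\al$ and $\de$ vanish on $h_\be$, Lemma~\ref{sl2}(i) allows us to subtract $\be$ from the corresponding weight $n-n_0$ times. This gives
\[(\lam+n_0\be)+ns\al\in S.\]
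By Lemma~\ref{string}(i), applied to $\al$, this is impossible for large $n$.

\smallskip\noindent{\bf Case 2.} \emph{Some $\tau\in\{\al,\be\}$ lies in $R^{in}$.}
Consider the finite-dimensional space
\[W:=\bigoplus_{j=0}^3M^{\lam+\eta+\tau+j\de}.\]
Suppose that $x_1\cdots x_nv\neq0$ with $x_i\in\LL^{\eta+m_i\de}$. We show that $n\leq\dim W$, which finishes the proof. By (R1) we can choose
\[0\neq y_i\in\LL^{\tau-4\lfloor m_i/4\rfloor\de}\qquad(1\le i\le n).\]
Then $y_ix_iv\in W$, and $y_i$ is injective on $M$ by Lemma~\ref{string}(ii). By (R4), the odd elements $x_i$ anticommute, have square zero and commute with the even elements $y_j$.

Suppose that $\sum_jc_jy_jx_jv=0$ with $c_j\in\mathbb C$. Fix $i$ and apply $\prod_{l\neq i}x_l$. Each term with $j\neq i$ then contains $x_j$ twice and vanishes. What remains is
\[\pm c_i\,y_i\,x_1\cdots x_nv=0,\]
so $c_i=0$. Thus $y_1x_1v,\dots,y_nx_nv$ are linearly independent in $W$.
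\end{proof}

\begin{Thm}\label{ind}
Suppose that $M$ has an injective progression and that $R^{ln}\neq\emptyset$. Then there is a nontrivial triangular decomposition $R=R^+\cup R^\circ\cup R^-$ such that
\[M^{\LL^+}:=\{v\in M\mid\LL^+v=0\}\neq0.\]
Moreover, $M^{\LL^+}$ is an irreducible finite weight $\LL^\circ$-module and $M\simeq\Ind_\LL(M^{\LL^+})$.
\end{Thm}
\begin{proof}
{\bf Step 1.} \emph{The decomposition.}
Fix $\ga\in R^{ln}$ and $\lam\in\supp(M)$. The vector $\dot\ga$ is not a nonnegative rational combination of the finitely many vectors $\dot\be$ with $\be\in R^{in}$. Otherwise $m\ga$ would be congruent to a sum of elements of $R^{in}$ for some $m\geq1$. Then \eqref{shift} would give $\lam+nm\ga\in S$ for all $n\geq0$, contrary to Lemma~\ref{string}(i).

By Farkas' lemma over $\Q$, a vector outside a finitely generated cone is separated from that cone by a linear functional. So there is a functional $\zeta$ on $\spn_{\mathbb R}R$ with
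\[\zeta(\de)=0,\qquad\zeta(\ga)>0,\qquad\zeta(\be)\leq0\quad(\be\in R^{in}).\]
The corresponding decomposition is nontrivial, and $R^+\sub R^{ln}\cup R^\times_{ns}$ by \eqref{dich}.

\smallskip\noindent{\bf Step 2.} \emph{$M^{\LL^+}\neq0$.}
Choose representatives $\ga_1,\dots,\ga_t\in R^+$ of the classes of $R^+$ modulo $\Z\de$, with $\zeta(\ga_1)\geq\cdots\geq\zeta(\ga_t)$. Since $\zeta(\ga_i+\ga_j)>\zeta(\ga_i)$, we have
\[[\LL[\ga_i],\LL[\ga_j]]\sub\LL[\ga_1]+\cdots+\LL[\ga_{i-1}]\qquad(1\le i,j\le t).\]
Let $K_j$ be the space of vectors killed by $\LL[\ga_1],\dots,\LL[\ga_j]$, so that $K_0=M$ and $K_t=M^{\LL^+}$. The inclusion above shows that $\LL[\ga_j]$ preserves $K_{j-1}$. If $0\neq v\in K_{j-1}$, then by Proposition~\ref{nil} there is a largest $n\geq0$ with $\LL[\ga_j]^nv\neq0$, and this space lies in $K_j$. By induction, $K_t\neq0$.

\smallskip\noindent{\bf Step 3.} \emph{The last assertion.}
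This is the usual argument (cf.\ \cite[Pro.~3.3]{Y1}). All weights of $M$ lie in $\lam+\spn_\Z R$; give $M^\mu$ the degree $\zeta(\mu-\lam)$. The space $N:=M^{\LL^+}$ is an $\LL^\circ$-submodule, so it is spanned by weight vectors that are even or odd. If $v\ne0$ is any such vector of $N$, then $M=U(\LL^-)U(\LL^\circ)v$ by the PBW theorem. Hence $v$ has the highest degree occurring in $M$, and $U(\LL^\circ)v$ is the whole component of that degree. So $N$ is this component, and it is irreducible.

In the same way, $N$ is the top component of $\widetilde N$. A submodule of $\widetilde N$ meeting $N$ trivially lies in the lower degrees, so the sum $Z$ of all such submodules again meets $N$ trivially. The kernel of the natural surjection $\widetilde N\to M$ is a maximal submodule contained in $Z$. Therefore it equals $Z$.
\end{proof}

\section{Tight modules}
We keep the notation of the previous section. It remains to find an injective progression.

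\begin{deft}[{\cite[Def.~4.2]{Y2}}]
A real root $\al$ is \emph{full-injective} if $(\al+\Z\de)\cap R\sub R^{in}$, and \emph{full-locally nilpotent} if $(\al+\Z\de)\cap R\sub R^{ln}$. The module $M$ is \emph{tight} if it has a root of at least one of these two kinds.
\end{deft}

\begin{lem}\label{tight}
If $M$ is tight and each nonempty $\Delta_i$ meets $R^{in}$, then $M$ has an injective progression.
\end{lem}
\begin{proof}
Suppose that it has none. Let $\Gamma$ be the set of even real roots $\ga$ such that $\ga+r\Z\de\sub R^{ln}$ for some positive multiple $r$ of $4$. By (R1) no root is full-injective, so some root $\al$ is full-locally nilpotent. By \eqref{dich}, either $\al$ or $2\al$ lies in $\Gamma$. Hence $\Gamma\cap\Delta_i\ne\emptyset$ for some $i$.

Let $\ga\in\Gamma\cap\Delta_i$, with $r$ as above, and let $\be\in\Delta_i$ satisfy $(\be,\ga)\neq0$. Neither $-\ga+2r\Z\de$ nor $-\ga+r\de+2r\Z\de$ is contained in $R^{in}$. So there are distinct $\ga',\ga''\in\ga+r\Z\de$ with $\pm\ga',\pm\ga''\in R^{ln}$. By Lemma~\ref{sl2}(iii), $w:=\sigma_{\ga'}\sigma_{\ga''}$ permutes $R^{in}$. Also, $w(\de)=\de$ and
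\[w(\be)=\be+\be(h_\ga)(\ga'-\ga'')=\be+t\de\]
for a nonzero integer $t$. If $\be\in R^{in}$, then $\be+t\Z\de=\{w^n(\be)\mid n\in\Z\}$ is an injective progression. Hence $\be\in R^{ln}$.

The same argument applies to every root in $\be+4\Z\de$, so $\be\in\Gamma$. By (R3) it follows that $\Delta_i\sub\Gamma\sub R^{ln}$, contrary to the hypothesis.
\end{proof}

\begin{Thm}\label{main}
Let $M$ be a tight irreducible finite weight $\LL$-module such that $R^{ln}\neq\emptyset$ and each nonempty $\Delta_i$ meets $R^{in}$. Then there is a nontrivial triangular decomposition $R=R^+\cup R^\circ\cup R^-$ with $M^{\LL^+}\neq0$. Moreover, $M^{\LL^+}$ is an irreducible finite weight module over $\LL^\circ=\bigoplus_{\al\in R^\circ}\LL^\al$, and $M\simeq\Ind_\LL(M^{\LL^+})$.
\end{Thm}
\begin{proof}
Combine Lemma~\ref{tight} and Theorem~\ref{ind}.
\end{proof}

\begin{rem}
In \cite[Thm.~4.6]{Y2} it is assumed that $M$ is tight, that its multiplicities are bounded, and that $R^{ln}\cap\Delta_i$ is a nonempty proper subset of each nonempty $\Delta_i$. (As the abstract of \cite{Y2} makes explicit, properness refers to the nonzero real roots.) By \eqref{dich}, these assumptions imply those of Theorem~\ref{main}, and the conclusions are the same.
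\end{rem}

\end{document}
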